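\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\renewcommand{\d}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\eq}{\mathrm{eq}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}

\title{Body-attitude alignment in any dimension: a third stable phase, link with orthogonal polynomials, and exponential convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

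\begin{abstract}
We study the nonlinear Fokker--Planck equation for the noisy alignment of rotation matrices in $SO_n$, for every $n\ge3$ and every alignment intensity $\rho$, and we determine all its stable steady states. The uniform state is stable for $\rho<\rho_c=2n$, and a family of states concentrated around a rotation is stable for $\rho>\rho^*$, where $\rho^*<\rho_c$. For $n=3,4$ there are no others. For $n\ge5$ there is exactly one more stable family. Its mean is a multiple of an orthogonal matrix of determinant $-1$, and it is stable on an interval $\rho_c<\rho<\rho^\dagger$.

We then prove that each of these families is exponentially stable in relative entropy, with the optimal rate. Every solution converges to a single steady state. When $\rho$ is not a threshold, the limit is a stable one for an open and dense set of initial conditions.
\end{abstract}

\section*{Introduction}

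In body-attitude coordination models, each agent carries a rotation matrix, which it aligns with those of the other agents in the presence of noise. In dimension three, the steady states of the space-homogeneous model were classified by Degond, Diez, Frouvelle and Merino-Aceituno~\cite{DDFM}, who found a first order phase transition with two thresholds. Frouvelle~\cite[Theorem~3]{F} then proved that two families of steady states are locally exponentially stable for the Fokker--Planck dynamics. Both works rest on quaternions. These turn the problem into the Maier--Saupe model on the sphere of $\R^4$, whose equilibria are known from Wang and Hoffman~\cite{WH} (see~\cite{GWZ} for their stability in any dimension).

Macroscopic limits have since been derived on $SO_n$ for all $n\ge3$~\cite{DF}. But there is no such reduction to a sphere for general $n$, and to our knowledge the stable phases had not been determined for any $n\ge4$. The general theory of McKean--Vlasov equations provides local convergence near a steady state which is known to be suitably nondegenerate~\cite{C,MR}, and convergence to a single steady state on the torus~\cite{CJS}. It does not tell which steady states are stable.

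Our aim is to obtain the optimal version of the stability theorem of~\cite{F} in every dimension. The three-dimensional picture turns out to hold for $n=4$ and to fail for all $n\ge5$. The complete list of stable steady states is the following.
\begin{center}
\begin{tabular}{lll}
family & mean of $A$ & range of stability\\\hline
$\cE_0$ & zero (uniform state) & $\rho<\rho_c=2n$\\
$\cE_+$ & $cR$, with $c>0$, $R$ orthogonal, $\det R=1$ & $\rho>\rho^*$\\
$\cE_-$ & $cR$, with $c>0$, $R$ orthogonal, $\det R=-1$ & $n\ge5$ and $\rho_c<\rho<\rho^\dagger$
\end{tabular}
\end{center}
The last range is not small, since $\rho^\dagger\sim n^2/4$ as $n\to\infty$.

Section~\ref{s1} recalls the reduction to a potential on the space of matrices. In Section~\ref{s2} we prove two inequalities for von Mises distributions on $SO_n$, which replace the quaternions. They show that the mean of a stable state is a multiple of an orthogonal matrix. Section~\ref{s3} studies these states through orthogonal polynomials on the unit circle, and Section~\ref{s4} gives the classification (Theorem~\ref{thm-class}). Section~\ref{s5} contains the main result on the dynamics (Theorem~\ref{thm-main}). There we combine the entropy method of~\cite{F} with classical tools. The new ideas are in Sections~\ref{s2} and~\ref{s3}.

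\section{Mean-field equation and compatibility equation}\label{s1}

We fix $n\ge3$ and write $\ell=n-1$. As in~\cite{F}, the space $M_n(\R)$ has the inner product $A\cdot B=\frac12\Tr(AB^\top)$, and $SO_n$ has the induced metric and its Haar probability measure $\d A$. We consider
\begin{equation}\label{FP}
\partial_tf=\Delta f-\nabla\cdot\big(f\,\nabla(A\cdot\cJ[f])\big),\qquad \cJ[f]=\int_{SO_n}A\,f(A)\,\d A,
\end{equation}
where the initial condition $f_0$ is a nonnegative measure of mass $\rho>0$. Since $\|\cJ[f]\|\le\rho\sqrt{n/2}$, the drift is bounded together with all its derivatives in $A$. Standard parabolic theory, as in~\cite{FL,F}, gives a unique global solution, which is smooth and positive for $t>0$. It satisfies $\frac{\d}{\d t}\cF[f]=-\cD[f]$, where
\[
\cF[f]=\int f\ln f-\tfrac12\|\cJ[f]\|^2,\qquad \cD[f]=\int f\,\|\nabla(\ln f-A\cdot\cJ[f])\|^2 .
\]
For $J\in M_n(\R)$ we set
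\[
\mathcal Z(J)=\int e^{J\cdot A}\d A,\qquad M_J(A)=\frac{e^{J\cdot A}}{\mathcal Z(J)},\qquad V(J)=\tfrac12\|J\|^2-\rho\ln\mathcal Z(J).
\]
The steady states are the functions $\rho M_J$ such that $J$ solves the compatibility equation $\nabla V(J)=J-\rho\cJ[M_J]=0$. With $\cH(f|g)=\int f\ln(f/g)$, a direct computation~\cite[Section~5]{F} gives
\begin{equation}\label{HFV}
\cH(f|\rho M_J)=\cF[f]-\rho\ln\rho-V(J)+\tfrac12\|J-\cJ[f]\|^2 .
\end{equation}
Hence $\cF[f]\ge\rho\ln\rho+V(\cJ[f])$ and $\cF[\rho M_J]\le\rho\ln\rho+V(J)$, with equality at steady states. So a steady state $\rho M_J$ is a local minimizer of $\cF$ (in $L^1$, at fixed mass) if and only if $J$ is a local minimizer of $V$.

Writing $\kappa=2/\rho$, we have
\begin{equation}\label{Hess}
\Hess V(J)(H,H)=\frac\rho4\Big[\kappa\sum_{i,j}H_{ij}^2-\Var_{M_J}\Big(\sum_{i,j}H_{ij}A_{ij}\Big)\Big].
\end{equation}
The potential $V$ is constant on each orbit $\{UJU':U,U'\in SO_n\}$. We call a critical point a \emph{saddle} if the Hessian has a negative eigenvalue. We call it a \emph{nondegenerate minimizer} if the Hessian is nonnegative and its kernel is the tangent space to the orbit.

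\section{Singular values of the steady states}\label{s2}

For $D=\diag(d_1,\dots,d_n)$, let $\langle\cdot\rangle$ be the average against $M_{2D}$, which is proportional to $e^{\Tr(DA)}$. For $i\ne j$ we set
\[
m_i=\langle A_{ii}\rangle,\qquad p_{ij}=\langle A_{ij}^2\rangle>0,\qquad w_{ij}=\langle A_{ij}A_{ji}\rangle .
\]
Conjugation by diagonal sign matrices shows that $\langle A\rangle$ is diagonal, and transposition shows that $p_{ij}=p_{ji}$. Let us integrate by parts along the vector field $A\mapsto A(e_ie_j^\top-e_je_i^\top)$. It sends $A_{ij}$ to $A_{ii}$ and $\Tr(DA)$ to $d_jA_{ji}-d_iA_{ij}$. In any dimension $n\ge2$, we obtain
\begin{equation}\label{ward}
m_i=d_ip_{ij}-d_jw_{ij},\qquad\text{hence}\qquad d_im_i-d_jm_j=(d_i^2-d_j^2)\,p_{ij}.
\end{equation}
The compatibility equation for $J=2D$ reads $m_i=\kappa d_i$ for all $i$. Therefore, at a critical point,
\begin{equation}\label{gold}
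d_i^2\ne d_j^2\quad\Longrightarrow\quad p_{ij}=\kappa\ \text{ and }\ w_{ij}=0 .
\end{equation}

We will use the usual parametrization of the Haar measure by the last column:
\begin{equation}\label{param}
A=\begin{pmatrix}TO&\sqrt{1-s^2}\,\omega\\-\sqrt{1-s^2}\,\omega^\top O&s\end{pmatrix},\qquad T=I_\ell-(1-s)\omega\omega^\top .
\end{equation}
Here $s\in[-1,1]$ has an even density, $\omega$ is uniform on the unit sphere of $\R^\ell$, $O$ is uniform in $SO_\ell$, and the three are independent.

Our first inequality compares the entries of one column.

\begin{proposition}\label{prop-col}
Fix $k$, and suppose that the numbers $d_j^2$, $j\ne k$, are not all equal. If $d_i^2$ is the largest of them, with $i\ne k$, then $p_{ik}<\frac1\ell\sum_{j\ne k}p_{jk}$. If it is the smallest, then $p_{ik}>\frac1\ell\sum_{j\ne k}p_{jk}$.
\end{proposition}

\begin{proof}
We may take $k=n$ and $i=1$. Let $D'=\diag(d_1,\dots,d_\ell)$. By~\eqref{param}, the law of $\omega$ given $s$ has a density proportional to $g(\omega)=\int_{SO_\ell}e^{\Tr(D'TO)}\d O$. On the sphere we have $\Delta\omega_1^2=2-2\ell\omega_1^2$, so
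\[
\int(1-\ell\omega_1^2)\,g\,\d\omega=-\int\omega_1\nabla\omega_1\cdot\nabla g\,\d\omega .
\]
It is thus enough to show that $X=\omega_1\nabla\omega_1\cdot\nabla\ln g$ is negative in the first case and positive in the second. We may assume that $0<|s|<1$ and that no coordinate of $\omega$ vanishes.

Let $\Omega=e_1\omega^\top-\omega e_1^\top$, so that $\Omega\omega=\nabla\omega_1$. By right invariance of $\d O$, we have $g(e^{t\Omega}\omega)=\int e^{\Tr(D'e^{t\Omega}TO)}\d O$. Differentiating at $t=0$ gives
\[
X=\omega_1\Tr(T^{-1}\Omega T\,\overline OK),
\]
where $K=D'T$ and $\overline O$ is the mean of $O$ for the weight $e^{\Tr(KO)}$. We diagonalize $K$ by left and right rotations, and apply~\eqref{ward} in dimension $\ell$. This gives $\overline OK=\sum_r\psi(y_r)v_rv_r^\top$, where $(v_r)$ is an orthonormal eigenbasis of $K^\top K=TD'^2T$, the $y_r$ are the eigenvalues, and $\psi$ is a strictly increasing function. Hence
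\[
X=\sum_r\psi(y_r)c_r,\qquad c_r=\omega_1\,v_r^\top T^{-1}\Omega Tv_r,\qquad \sum_rc_r=\omega_1\Tr\Omega=0 .
\]
Set $z_r=Tv_r$, $\zeta_r=\omega^\top z_r=s\,\omega^\top v_r$ and $\varepsilon=s^{-2}-1>0$. Since $T^{-2}=I_\ell+\varepsilon\omega\omega^\top$, we have $D'^2z_r=y_r(z_r+\varepsilon\zeta_r\omega)$. Denoting by $z_{r,1}$ the first coordinate of $z_r$, we get
\[
c_r=\varepsilon\omega_1\zeta_r(\omega_1\zeta_r-z_{r,1}),\qquad (d_1^2-y_r)z_{r,1}=\varepsilon y_r\omega_1\zeta_r .
\]
If $y_r=d_1^2\ne0$, it follows that $\zeta_r=c_r=0$. If $y_r\ne d_1^2$, it follows that
\[
c_r=\frac{\varepsilon\omega_1^2\zeta_r^2}{s^2}\,\frac{s^2d_1^2-y_r}{d_1^2-y_r}.
\]
When $d_1^2$ is the largest value, all $y_r$ are at most $d_1^2$, and every term of $X=\sum_r(\psi(y_r)-\psi(s^2d_1^2))c_r$ is nonpositive. When it is the smallest, all $y_r$ are at least $s^2d_1^2$, and every term of $X=\sum_r(\psi(y_r)-\psi(d_1^2))c_r$ is nonnegative.

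In both cases, $X=0$ would force $\zeta_r=0$ whenever $y_r\ne s^2d_1^2$. Then $\omega$ would be an eigenvector of $TD'^2T$, hence of $D'^2$. This is impossible, because $D'^2$ is not scalar and $\omega$ has no zero coordinate.
\end{proof}

This inequality gives nothing when the other $n-1$ values are equal. In that case we use a convexity property, which comes from the fourth moments.

\begin{proposition}\label{prop-conv}
Let $D=\diag(d_1,\dots,d_1,d_n)$ with $d_1\ge|d_n|$ and $d_1>0$. Suppose that $2D$ is a critical point of $V$ and that $w_{1n}=0$. Then $2D$ is not a local minimizer of $V$. If $d_1>|d_n|$, it is a saddle.
\end{proposition}

\begin{proof}
Let $\xi=(A_{11}+A_{nn},A_{1n}-A_{n1})$ and $\eta=(A_{11}-A_{nn},A_{1n}+A_{n1})$. Left and right rotations in the plane $(e_1,e_n)$ turn $\xi$ and $\eta$ by arbitrary independent angles, and do not change $A_{jj}$ for $1<j<n$. So there is an entire function $F$ such that, for all complex $p_1,p_2,q_1,q_2$,
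\[
\int\exp\Big(p_1\xi_1+p_2\xi_2+q_1\eta_1+q_2\eta_2+d_1\sum_{1<j<n}A_{jj}\Big)\d A=F(p_1^2+p_2^2,\,q_1^2+q_2^2).
\]
Put $\alpha=\frac12(d_1+d_n)$, $\beta=\frac12(d_1-d_n)$ and $\chi(\theta)=F(\alpha^2+\theta,\beta^2-\theta)$. The choice $(p_1,p_2,q_1,q_2)=(\alpha,t,\beta,it)$ gives $\chi(t^2)=\chi(0)\langle e^{t(1+i)(A_{1n}+iA_{n1})}\rangle$. Therefore
\[
\chi'(0)=-2\chi(0)w_{1n}=0,\qquad \chi''(0)=\tfrac13\chi(0)\big\langle6A_{1n}^2A_{n1}^2-A_{1n}^4-A_{n1}^4\big\rangle .
\]
Let $b=(A_{jn})_{j<n}$ and $c=(A_{nj})_{j<n}$, which have the same length. The law of $A$ is invariant under conjugation by $O_\ell$. So we may replace $(A_{1n},A_{n1})$ by $(e^\top b,e^\top c)$ and average over the unit vectors $e\in\R^\ell$. The average of $(e^\top b)^2(e^\top c)^2$ is $\frac{|b|^2|c|^2+2(b^\top c)^2}{\ell(\ell+2)}$, and we find
\[
\chi''(0)=\frac{4\chi(0)}{\ell(\ell+2)}\big\langle(b^\top c)^2\big\rangle>0 .
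\]
Now let $D(\theta)$ be obtained from $D$ by changing its first and last entries to $\sqrt{\alpha^2+\theta}\pm\sqrt{\beta^2-\theta}$. It is defined for small $\theta$ of at least one sign, its norm is constant, and $\mathcal Z(2D(\theta))=\chi(\theta)$. So $V(2D(\theta))<V(2D)$ for these $\theta\ne0$. If $d_1>|d_n|$, the curve is smooth at $\theta=0$, and the second derivative of $V$ along it is negative.
\end{proof}

We deduce an analogue on $SO_n$ of the theorem of Wang and Hoffman~\cite{WH}, together with an instability statement.

\begin{theorem}\label{thm-sv}
A solution $J$ of the compatibility equation has at most two distinct singular values. If it has two, it is a saddle of $V$.
\end{theorem}

\begin{proof}
Up to left and right rotations, $J=2D$ with $d_1\ge\dots\ge d_{n-1}\ge|d_n|$. Suppose that $d_1^2>d_k^2>d_n^2$ for some $k$. Then~\eqref{gold} gives $p_{1k}=p_{nk}$, while Proposition~\ref{prop-col} gives $p_{1k}<p_{nk}$. This proves the first assertion.

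Suppose now that $d_1>|d_n|$, so that $p_{1n}=\kappa$ and $w_{1n}=0$. If $d_1>d_{n-1}$, Proposition~\ref{prop-col} provides $j<n$ with $\Var(A_{jn})=p_{jn}>\kappa$, and $J$ is a saddle by~\eqref{Hess}. If $d_1=d_{n-1}$, we apply Proposition~\ref{prop-conv}.
\end{proof}

\section{Link with orthogonal polynomials, and the thresholds}\label{s3}

\subsection{Multiples of orthogonal matrices}

It remains to study $J=2xR$, where $x>0$ and $R$ belongs to the set $O_n^\pm$ of orthogonal matrices of determinant $\pm1$. Under $M_J$, the matrix $B=R^\top A$ has a density proportional to $e^{x\Tr B}$ on $O_n^\pm$. We define
\[
\tau_\pm(x)=\int_{O_n^\pm}e^{x\Tr B}\d B,\qquad \phi=\frac{x\tau'}\tau,\qquad y=\frac\phi{x^2},\qquad P=\phi',\qquad u=xP-\phi,
\]
\[
S=u'=xP',\qquad a=n(n-2)-4u,\qquad W=u+\phi^2+(n^2-1)\phi-n^2x^2 .
\]
Here $\d B$ is the invariant probability measure, and we omit the sign $\pm$ when it is not needed. Since $u=x^2\Var(\Tr B)$ and $\tau'(0)=0$, the functions $u$, $\phi$ and $P$ are positive.

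The mean of $B$ is $\frac{\phi}{nx}I_n$, and
\begin{equation}\label{radial}
\frac{\d}{\d x}V(2xR)=x\big(2n-\rho\,y(x)\big).
\end{equation}
So $2xR$ is a critical point if and only if $y(x)=2n/\rho$.

\begin{proposition}\label{prop-hess}
We have $W=-n(n-1)(n+2)x^2\langle B_{12}B_{21}\rangle$. At a critical point $2xR$, the Hessian of $V$ is scalar on each of the three spaces of matrices $RH$ with $H$ antisymmetric, scalar, or symmetric and trace-free. The first space is tangent to the orbit, and the Hessian vanishes there. It has the sign of $-y'(x)$ on the second and the sign of $W(x)$ on the third.
\end{proposition}

\begin{proof}
The law of $B$ is invariant under conjugation by $O_n$, and the three spaces of matrices $H$ are irreducible and inequivalent for this action. So the covariance of $B$ is scalar on each of them. Let $p=\langle B_{12}^2\rangle$ and $w=\langle B_{12}B_{21}\rangle$. The covariance equals $p-w$ on the first space and $p+w$ on the third. The integration by parts leading to~\eqref{ward} gives $p-w=y/n$. We decompose $\sum B_{ij}^2=n$ along the three spaces and take averages:
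\[
n=\frac{u+\phi^2}{nx^2}+\frac{n(n-1)}2(p-w)+\frac{(n-1)(n+2)}2(p+w).
\]
This is the formula for $W$. At a critical point we have $p-w=\kappa$, and the signs follow from~\eqref{Hess} and~\eqref{radial}.
\end{proof}

The functions $\tau_\pm$ are known to satisfy a Painlev\'e equation~\cite{AvM1}. We need a form of this equation which carries a sign.

\begin{lemma}\label{lem-ode}
There is an analytic function $v$, with $0<v<1$ on $(0,\infty)$ and $v\sim x^\ell/\ell!$ at $0$, such that the functions associated with $\tau_\pm$ satisfy, with $z=\pm v$,
\begin{equation}\label{ode}
xz'=P-z-2x(1-z^2),\qquad S=P+za,\qquad P^2-4u=z(P+S).
\end{equation}
\end{lemma}

\begin{proof}
Let $\pi_j$ be the monic orthogonal polynomials on the unit circle for the weight $e^{2x\cos\theta}\frac{\d\theta}{2\pi}$. Let $N_j$ be their squared norms, and $v_j=(-1)^j\pi_j(0)$, so that $v_0=1$. We use the following known facts. First (see~\cite{AvM2,VA}), $N_j=N_{j-1}(1-v_j^2)$, and
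\begin{gather}
v_j=\int_{U_j}\det U\,e^{x\Tr(U+U^*)}\d U\Big/\int_{U_j}e^{x\Tr(U+U^*)}\d U,\label{heine}\\
v_j'=(1-v_j^2)(v_{j-1}-v_{j+1}),\qquad jv_j=x(1-v_j^2)(v_{j-1}+v_{j+1}).\label{lattice}
\end{gather}
Second, let $\tau_\pm^{(m)}$ be the function $\tau_\pm$ in dimension $m$. By Baik and Rains~\cite[Theorem~2.3]{BR},
\[
\tau_\pm^{(1)}=e^{\pm x},\qquad\tau_+^{(2)}=N_0,\qquad\tau_-^{(2)}=1,\qquad \tau_\pm^{(m+2)}=\tau_\pm^{(m)}\frac{N_m}{1\pm v_m}\quad(m\ge1).
\]
The Taylor coefficients of the numerator in~\eqref{heine} are nonnegative, since integrals of products of characters are multiplicities. Its first nonzero term is $x^j/j!$. As all $N_j$ are positive, $v=v_\ell$ has the stated bounds and behaviour at $0$.

From $N_0'/N_0=2v_1$ and~\eqref{lattice} we get $N_j'/N_j=2v_jv_{j+1}$, and then
\[
\Big(\ln\frac{N_m}{1\pm v_m}\Big)'=v_m(v_{m-1}+v_{m+1})\pm(v_{m+1}-v_{m-1}).
\]
By induction, $\tau_\pm'/\tau_\pm=\Sigma_\ell\pm v_\ell$, where $\Sigma_j=\sum_{0\le i<j}v_iv_{i+1}$. Moreover
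\[
\Sigma_j=x(1-v_j^2)(1+v_{j-1}v_{j+1}),\qquad \Sigma_j'=(1-v_j^2)(1-v_{j-1}v_{j+1}).
\]
Indeed, all these expressions vanish for $j=0$, and by~\eqref{lattice} both sides of each identity have the same increment from $j$ to $j+1$.

Let $c=1-v^2$. We obtain $P=2xc+z+xz'$, which is the first equation, and $u=x^2c(1-v_{\ell-1}v_{\ell+1})+x^2z'$. By~\eqref{lattice}, $4x^2c^2v_{\ell-1}v_{\ell+1}=\ell^2z^2-x^2z'^2$. Hence $4cu=(P-z)^2-\ell^2z^2$, that is,
\[
P^2-4u=2Pz+az^2 .
\]
We differentiate this identity and use the first equation, which gives $Sz'=(P+za)z'$. Since $z$ is analytic and not constant, $S=P+za$. The third equation follows.
\end{proof}

We also need the behaviour at infinity. On $O_n^+$, the trace has its maximum $t_+=n$ at the identity, a set of codimension $k_+=\frac12n(n-1)$. On $O_n^-$, it has its maximum $t_-=n-2$ on the reflections, a set of codimension $k_-=\frac12(n-1)(n-2)$. Both maxima are transversally nondegenerate. By Laplace's method, the mean and the variance of $x(t_\pm-\Tr B)$ tend to $k_\pm/2$. So, as $x\to\infty$,
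\begin{equation}\label{infty}
t_\pm x-\phi\to\tfrac12k_\pm,\qquad u\to\tfrac12k_\pm,\qquad P\to t_\pm,\qquad a_+\to-n,\qquad a_-\to n-2 .
\end{equation}

\begin{proposition}\label{prop-y}
The functions $y_\pm$ tend to $1$ at $0$ and to $0$ at infinity. There is $x^*>0$ such that $y_+'>0$ on $(0,x^*)$ and $y_+'<0$ on $(x^*,\infty)$. On $(0,\infty)$, we have $y_-'<0$ and $a_->0$.
\end{proposition}

\begin{proof}
The limits come from~\eqref{ode} and~\eqref{infty}. At a zero of $a$ we have $a'=-4S=-4P<0$. Since $a(0)>0$, the limits~\eqref{infty} show that $a_+$ changes sign exactly once and that $a_-$ stays positive.

Now $x^3y'=u-\phi$ vanishes at $0$, tends to $-\infty$, and has derivative $S-P=za$. For the sign $+$, it increases and then decreases. For the sign $-$, it decreases.
\end{proof}

\subsection{The sign of $W$}

In the next lemma we work with $\tau_-$, and we write
\[
h=\frac Px,\qquad\beta=4u-P^2,\qquad\gamma=x^2-\phi .
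\]
Equations~\eqref{ode} give $\beta=v(P+S)$, $P^2-S^2=a\beta$ and $x^2h'=-va<0$. So $h$ decreases from $2$ to $0$. They also give $\gamma'=2xv^2+(xv)'$, hence $\gamma\sim x^n/\ell!$ at $0$.

\begin{lemma}\label{lem-mono}
Let $n\ge5$. On $(0,\infty)$, we have $S>0$ and $(2-h)u>\beta$, and the function $\beta/u^2$ is strictly increasing.
\end{lemma}

\begin{proof}
\emph{Step 1: $S>0$.} We differentiate $xv'=2x(1-v^2)-P-v$. At a zero of $v'$, this gives $x^2v''=v(1+a)>0$. Since $v'>0$ near $0$, there is no first zero, so $v'>0$. Next, $S=P-va$ gives $S'=(x^{-1}+4v)S-av'$. If $S$ were nonpositive at some point, it would be negative and decreasing afterwards, and $u$ would become negative.

We have $\beta'=2S(2-h)$, so $(\beta/u^2)'=2S\,((2-h)u-\beta)/u^3$. It remains to prove the positivity of
\[
E=\frac{(2-h)u-\beta}{2+h}=\frac{P^2}{2+h}-u .
\]
Using $xh'=\phi''-h$ and $S=x\phi''$, we compute
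\[
E'=-\frac{xK}{(2+h)^2},\qquad\text{where }K=4\phi''-h^3 .
\]
Near $0$ we have $(2-h)u\sim n\gamma$ and $\beta\sim4\gamma$, so $E>0$ there. Suppose that $E$ has a first zero $x_1$. Then $K(x_1)\ge0$.

\emph{Step 2: bounds at $x_1$.} Let $\Phi(h)=(2+h)^2(4+h^2)$. At $x_1$ we have $\beta=P^2\frac{2-h}{2+h}$ and $S\ge Ph^2/4$. The relation $a\beta=P^2-S^2$ then gives
\begin{equation}\label{trap}
16a\le\Phi(h).
\end{equation}
So $a<8$ at $x_1$, and $4u=n(n-2)-a>7$. Since $P^2=(2+h)u$ at $x_1$, while $P$ increases and $h$ decreases, we have
\begin{equation}\label{Plow}
P^2>\tfrac74(2+h)\quad\text{on }[x_1,\infty).
\end{equation}

\emph{Step 3: \eqref{trap} persists as long as $K\ge0$.} We have $\Phi'(h)=4(2+h)(2+h+h^2)$. Where $x\ge x_1$ and $K\ge0$, we get from~\eqref{Plow}
\begin{align*}
x\big(16a-\Phi(h)\big)'&=-64x^2\phi''+\Phi'(h)(h-\phi'')\\
&\le h(2+h)\big[-28+(4-h^2)(2+h+h^2)\big]<0,
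\end{align*}
because $(4-h^2)(2+h+h^2)\le8+4h+2h^2\le24$.

\emph{Step 4: $K$ stays nonnegative.} Differentiating $S^2=P^2-a\beta$ gives $S'=h-a(2-h)+2\beta$. Hence
\[
xK'=(4+3h^2)(h-\phi'')+8\beta-4a(2-h).
\]
Suppose that $K\ge0$ on $[x_1,x_2]$ and that $K(x_2)=0$. At $x_2$ we have $h-\phi''=\frac14h(4-h^2)$ and $16a\beta=P^2(16-h^4)$. By~\eqref{trap} and~\eqref{Plow}, $\beta>\frac74(2-h)$ and $4a\le\frac14\Phi(h)$. So, at $x_2$,
\[
\frac{xK'}{2-h}>14+\frac{2+h}2\,(h^3-h^2-4)\ge14-10>0 .
\]
Therefore $K\ge0$ on $[x_1,\infty)$, and~\eqref{trap} holds there. Letting $x\to\infty$ gives $16(n-2)\le16$, a contradiction.
\end{proof}

\begin{proposition}\label{prop-W}
On $(0,\infty)$ we have $W_+>0$, and $W_-<0$ if $n\in\{3,4\}$. If $n\ge5$, there is $x^\dagger>0$ such that $W_->0$ on $(0,x^\dagger)$ and $W_-<0$ on $(x^\dagger,\infty)$.
\end{proposition}

\begin{proof}
\emph{The sign $+$.} We have $\langle B_{12}B_{21}\rangle=\frac1\ell\sum_{j<n}\langle B_{jn}B_{nj}\rangle$. We use~\eqref{param}, where we may take $\omega=e_1$ by conjugation. Then $-\ell\tau_+\langle B_{12}B_{21}\rangle$ is the expectation of
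\[
(1-s^2)\,O_{11}\exp\big(x(s+sO_{11}+O_{22}+\dots+O_{\ell\ell})\big).
\]
All moments of $(1-s^2)\,\times$ (law of $s$) are nonnegative. So is every integral $\int\prod_jO_{jj}^{k_j}\d O$, since it is a diagonal entry of the orthogonal projection $\int O^{\otimes k}\d O$, with $k=\sum k_j$. Expanding in $x$, we get a sum of nonnegative terms. The term containing $x^2(1-s^2)s^2O_{11}^2$ is positive, so $W_+>0$.

\emph{The sign $-$, for $n=3,4$.} By Weyl's integration formula, the trace $t$ has a density proportional to $\sqrt{(3+t)/(1-t)}$ for $n=3$, and to $\sqrt{4-t^2}$ for $n=4$. An integration by parts gives $\tau''=3\tau-2\tau'-2\tau'/x$ in the first case and $\tau''=4\tau-3\tau'/x$ in the second. As $u+\phi^2=x^2\tau''/\tau$, we get respectively $W=-6\gamma-2x\phi$ and $W=-12\gamma$. Both are negative, since $y_-<1$.

\emph{The sign $-$, for $n\ge5$.} Let $\epsilon=\phi-u=x\gamma'-2\gamma$, which is positive by Proposition~\ref{prop-y}. We have $W=\phi^2-\epsilon-n^2\gamma$. So $W\sim x^4$ at $0$, and $W\sim-4(n-1)x^2$ at infinity. Being analytic, $W$ has a finite nonempty set of positive zeros. Differentiating, we find
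\[
xW'=2W+xS-Q,\qquad\text{where }Q=u+\phi+(n^2-2)\epsilon-2\phi u .
\]
We claim that $Q>0$ at every zero of $W$. If $\phi\ge2u$, then $a>0$ gives $2\phi u<n(n-2)\epsilon$, and the claim follows. Suppose that $\phi<2u$. The inequality $(2-h)u>\beta$ of Lemma~\ref{lem-mono}, multiplied by $x^2$, reads $\phi\epsilon>2\gamma u$. With $\phi^2=\epsilon+n^2\gamma$, it gives $2\phi u<n^2\epsilon+2u\epsilon/\phi$. Hence $Q>(u+\phi)(1-2\epsilon/\phi)>0$.

Next we use the identity
\[
Q^2-x^2S^2+4u(n^2-2-u)W=(n+2)\,x^2\big[4(n-2)u^2-n(n-1)^2\beta\big].
\]
It is a polynomial identity in $(x^2,u,\phi)$, which is checked by expanding after the substitutions $x^2\beta=4ux^2-(u+\phi)^2$ and $x^2S^2=(u+\phi)^2-ax^2\beta$. Near a zero of $W$ we may divide it by $Q+xS>0$, and we obtain
\[
W'=b_1W+b_2\Big(\frac\beta{u^2}-\mu\Big),\qquad\mu=\frac{4(n-2)}{n(n-1)^2},
\]
with continuous functions $b_1$ and $b_2>0$. Recall that $\beta/u^2$ is strictly increasing. If we had $\beta/u^2\ge\mu$ at the last zero of $W$, this linear equation would make $W$ positive just after it, which is false. So $\beta/u^2<\mu$ at the last zero, hence at all zeros. Thus $W'<0$ at every zero, and there is only one.
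\end{proof}

\section{Classification of the stable steady states}\label{s4}

We define the thresholds
\[
\rho^*=\frac{2n}{y_+(x^*)}<\rho_c=2n,\qquad \rho^\dagger=\frac{2n}{y_-(x^\dagger)}>\rho_c\quad(n\ge5),
\]
and we set $\rho^\dagger=\rho_c$ for $n=3,4$. For $\rho>\rho^*$, let $x_+$ be the solution of $y_+(x)=2n/\rho$ in $(x^*,\infty)$. For $\rho>\rho_c$, let $x_-$ be the solution of $y_-(x)=2n/\rho$. The three families announced in the introduction are
\[
\cE_0=\{\rho\},\qquad \cE_\pm=\{\rho M_{2x_\pm R}:R\in O_n^\pm\}.
\]

\begin{theorem}\label{thm-class}
Let $n\ge3$ and $\rho>0$. The local minimizers of $\cF$ with mass $\rho$ are exactly the elements of
\begin{itemize}
\item $\cE_0$, when $\rho<\rho_c$;
\item $\cE_+$, when $\rho>\rho^*$;
\item $\cE_-$, when $\rho_c<\rho<\rho^\dagger$ (this range is nonempty if and only if $n\ge5$).
\end{itemize}
They all correspond to nondegenerate minimizers of $V$. If $\rho\notin\{\rho^*,\rho_c,\rho^\dagger\}$, every other steady state corresponds to a saddle of $V$.
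\end{theorem}

\begin{proof}
By Section~\ref{s1}, it is enough to study the critical points of $V$. By Theorem~\ref{thm-sv}, those which are not of the form $0$ or $2xR$ are saddles.

The Haar measure has covariance $\frac1n\mathrm{Id}$. So $0$ is a nondegenerate minimizer for $\rho<\rho_c$ and a saddle for $\rho>\rho_c$. For $\rho=\rho_c$ it is not a local minimizer, by~\eqref{radial} and because $y_+>1$ near $0$.

For the other points we apply Propositions~\ref{prop-hess}, \ref{prop-y} and~\ref{prop-W}. If $R\in O_n^+$, a critical point $2xR$ is a saddle for $x<x^*$ and a nondegenerate minimizer for $x>x^*$. For $x=x^*$, the derivative~\eqref{radial} is positive on both sides of $x^*$, so this point is not a local minimizer.

If $R\in O_n^-$, a critical point $2xR$ is a nondegenerate minimizer when $W_-(x)>0$ and a saddle when $W_-(x)<0$. For $x=x^\dagger$, we take $R=\diag(1,\dots,1,-1)$. Then $w_{1n}=-\langle B_{12}B_{21}\rangle=0$, and Proposition~\ref{prop-conv} shows that this point is not a local minimizer.
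\end{proof}

The family $\cE_-$ never minimizes $\cF$ globally. Indeed, $(\ln(\tau_+/\tau_-))'=2v>0$, so $V$ is smaller at $2x_-I_n$.

Its range of stability is nevertheless large. For $n\ge5$, Lemma~\ref{lem-mono} and~\eqref{infty} give $P<n-2$ and $P^2<4u<n^2$, and then $(n-2)x-\frac14n^2\le\phi\le(n-2)x-u$. Take $x=cn^2$ with $c>0$ fixed. Since $P\ge\phi/x$, we get $u=\frac14n^2+O(n)$ and $\phi=(n-2)x-\frac14n^2+O(n)$. Hence $W_-=(\frac c2-4c^2)n^5+O(n^4)$. Therefore $x^\dagger\sim n^2/8$ and $\rho^\dagger\sim n^2/4$ as $n\to\infty$.

\section{Exponential convergence}\label{s5}

We call \emph{stable family} one of the families of Theorem~\ref{thm-class}, in its range of $\rho$. Before stating the main result, we collect the estimates we need.

Let $J(t)=\cJ[f(t)]$. As in~\cite[Proposition~5.1]{F}, the measures $M_J$ with $J$ bounded satisfy a uniform logarithmic Sobolev inequality. This follows from the Bakry--\'Emery criterion~\cite{BE}, since $SO_n$ has positive Ricci curvature, and from the perturbation lemma of~\cite{HS}. Together with Pinsker's inequality, it gives the first two bounds in
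\begin{equation}\label{three}
\cH(f|\rho M_J)\le C\cD[f],\qquad\|\nabla V(J)\|^2\le C\cD[f],\qquad\|J'\|^2\le C\cD[f].
\end{equation}
The third follows from $H\cdot J'=-\int f\,\nabla(H\cdot A)\cdot\nabla(\ln f-A\cdot J)$ and the Cauchy--Schwarz inequality.

Let $f_\infty=\rho M_{J_\infty}$ be a steady state, and $h=f-f_\infty$. Then
\[
\partial_th=\Delta h-\nabla\cdot\big(h\nabla(A\cdot J(t))+f_\infty\nabla(A\cdot\cJ[h])\big).
\]
This is a linear parabolic equation whose coefficients are smooth in $A$, uniformly in time. So, for all $s\ge0$,
\begin{equation}\label{smooth}
\|h(t+1)\|_{H^s}\le C_s\|h(t)\|_{H^{-s}} .
\end{equation}
We can also write the equation as $\partial_th=\cL h+\mathcal N(h)$, where
\[
\cL h=\nabla\cdot\big(f_\infty\nabla(h/f_\infty-A\cdot\cJ[h])\big),\qquad\mathcal N(h)=-\nabla\cdot\big(h\nabla(A\cdot\cJ[h])\big).
\]
For $h$ of mean zero, let $\|h\|_{-1}^2=\int f_\infty\|\nabla\psi\|^2$, where $-\nabla\cdot(f_\infty\nabla\psi)=h$. This norm is equivalent to the $H^{-1}$ norm, and $\|\mathcal N(h)\|_{-1}\le C\|h\|_{L^2}^2$. For this norm, $-\cL$ is self-adjoint with compact resolvent, and its quadratic form is $q(h)=\int h^2/f_\infty-\|\cJ[h]\|^2$.

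Let $\Sigma=\mathrm{Id}-\Hess V(J_\infty)$, which is positive definite by~\eqref{Hess}. We can write $h=f_\infty(A\cdot H-c)+h^\perp$, where $c$ is a constant, $h^\perp$ has mean zero and $\cJ[h^\perp]=0$. Then
\[
q(h)=\int(h^\perp)^2/f_\infty+H\cdot\Sigma\,\Hess V(J_\infty)H .
\]
So $\cL$ has a positive eigenvalue at a saddle. On a stable family $\cE$, we have $\cL\le0$, and the kernel of $\cL$ is the tangent space to $\cE$. We denote by $\lambda>0$ the smallest nonzero eigenvalue of $-\cL$. By symmetry, it is the same at all points of $\cE$.

\begin{theorem}\label{thm-main}
Let $n\ge3$ and $\rho>0$.
\begin{enumerate}
\item[(i)] Every solution of~\eqref{FP} converges to a single steady state, in all Sobolev norms. If $n=3$ and $\rho\notin\{\rho^*,\rho_c\}$, the convergence is always exponential.
\item[(ii)] Let $\cE$ be a stable family. There exist $\delta,C>0$ such that, if $\cH(f_0|f_\eq)<\delta$ for some $f_\eq\in\cE$, then the limit $f_\infty$ belongs to $\cE$ and
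\[
\cH(f(t)|f_\infty)\le Ce^{-2\lambda t}\,\cH(f_0|f_\eq)\qquad\text{for all }t\ge0 .
\]
The rate $\lambda$ cannot be replaced by a larger one.
\item[(iii)] Let $\rho\notin\{\rho^*,\rho_c,\rho^\dagger\}$ and $s>\frac14n(n-1)$. Among the positive functions of mass $\rho$ in $H^s$, the initial conditions whose solution converges to a stable family form an open and dense set. For all of them, $\|f(t)-f_\infty\|_{H^s}=O(e^{-\lambda t})$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Proof of (i).} We use \L ojasiewicz's argument, as in~\cite{CJS}, but here it is only needed for the finite-dimensional function $V$. The free energy decreases to a finite limit, which we write $\rho\ln\rho+V_\infty$. By~\eqref{HFV},
\begin{equation}\label{G}
\cG(t):=\cF[f(t)]-\rho\ln\rho-V_\infty=\cH(f|\rho M_J)+V(J)-V_\infty .
\end{equation}
Since $V$ is analytic, there is $\theta\in(0,\frac12]$ such that $|V-V_\infty|^{1-\theta}\le C\|\nabla V\|$ at all points of the ball $\|J\|\le\rho\sqrt{n/2}$ where $|V-V_\infty|$ is small~\cite{L}.

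At each time, either $\cH(f|\rho M_J)\ge\cG/2$ or $\cG/2\le V(J)-V_\infty\le\cG$. In both cases, \eqref{three} gives $\cG^{2-2\theta}\le C\cD[f]$ for large $t$. If $\cG$ vanishes at some time, the solution is stationary afterwards. Otherwise $-(\cG^\theta)'\ge c\sqrt{\cD[f]}$ with $c>0$, and~\eqref{three} gives
\begin{equation}\label{length}
\int_t^\infty\|J'\|\le C\cG(t)^\theta .
\end{equation}
So $J(t)$ has a limit $J_\infty$. Along a sequence of times $\cD[f]\to0$, hence $\nabla V(J_\infty)=0$ and $V(J_\infty)=V_\infty$ by~\eqref{three} and~\eqref{G}. With $f_\infty=\rho M_{J_\infty}$, formula~\eqref{HFV} becomes
\begin{equation}\label{final}
\cH(f|f_\infty)=\cG+\tfrac12\|J-J_\infty\|^2\le C\cG^{2\theta}.
\end{equation}
Pinsker's inequality and~\eqref{smooth} give the convergence in all Sobolev norms.

If $n=3$ and $\rho\notin\{\rho^*,\rho_c\}$, the restriction of $V$ to diagonal matrices has only nondegenerate critical points~\cite[Proposition~4.3]{F}. Both $V$ and $\|\nabla V\|$ are constant on orbits, and $\nabla V$ is diagonal at a diagonal matrix. So we may take $\theta=\frac12$, and $\cG$ decays exponentially.

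\emph{Proof of (ii).} We first follow~\cite{F}. Let $E$ be the orbit of matrices corresponding to $\cE$, and let $V_\infty$ now be the value of $V$ on $E$. By Theorem~\ref{thm-class}, we have $0\le V-V_\infty\le C\|\nabla V\|^2$ on a neighbourhood $U$ of $E$. We may assume that $\overline U$ contains no other critical point.

Let $\varepsilon^2=\cH(f_0|f_\eq)<\delta\le1$, and define $\cG$ by~\eqref{G}. Then $\cG(0)\le\varepsilon^2$ by~\eqref{HFV}, and $J(0)$ is at distance $O(\varepsilon)$ from $E$. As long as $J(t)\in U$, we have $0\le\cG\le C\cD[f]$. So $\cG(t)\le\varepsilon^2e^{-2\nu t}$ for some $\nu>0$, and the computation leading to~\eqref{length}, with $\theta=\frac12$, gives $\|J(t)-J(0)\|\le C\varepsilon$. For $\delta$ small, $J(t)$ therefore never leaves $U$. So $f_\infty\in\cE$, and~\eqref{final} gives
\[
\cH(f(t)|f_\infty)\le C\varepsilon^2e^{-2\nu t}.
\]

We now improve the rate. By~\eqref{smooth}, $\|h(t)\|_{L^2}\le C\varepsilon e^{-\nu t}$ for $t\ge1$. Decreasing $\nu$ slightly, we may assume that $2^k\nu\ne\lambda$ for all $k$. We apply Duhamel's formula to $\partial_th=\cL h+\mathcal N(h)$. We integrate from $t=1$ on the orthogonal complement of $\ker\cL$, and from $t=+\infty$ on $\ker\cL$, which is possible because $h\to0$. This gives $\|h(t)\|_{-1}\le C\varepsilon e^{-\min(\lambda,2\nu)t}$, and by~\eqref{smooth} the same bound holds in $L^2$. After finitely many such steps, we get
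\begin{equation}\label{sharp}
\|h(t)\|_{L^2}\le C\varepsilon e^{-\lambda t}\qquad(t\ge1).
\end{equation}
Since $\cH(f|f_\infty)\le\int h^2/f_\infty$, the estimate in (ii) follows.

To see that the rate is optimal, take $f_0=f_\eq+\varepsilon\varphi$, where $\varphi$ is an eigenfunction of $-\cL$ at $f_\eq$ for the eigenvalue $\lambda$. Then $f_\infty$ is the translate of $f_\eq$ by a rotation at distance $O(\varepsilon)$ from the identity, and~\eqref{sharp} holds for all $t\ge0$. Let $\Pi$ be the spectral projection of $-\cL$ at $f_\infty$ for the eigenvalue $\lambda$. The difference $f_\eq-f_\infty$ is tangent to $\cE$ up to $O(\varepsilon^2)$. So $\|\Pi h(0)\|_{-1}\ge c\varepsilon$ for small $\varepsilon$, with $c>0$. Moreover,
\[
e^{\lambda t}\Pi h(t)=\Pi h(0)+\int_0^te^{\lambda t'}\Pi\mathcal N(h(t'))\,\d t'=\Pi h(0)+O(\varepsilon^2).
\]
Hence $\|h(t)\|_{-1}\ge\frac12c\varepsilon e^{-\lambda t}$. By~\eqref{smooth} and Pinsker's inequality, $e^{2\lambda t}\cH(f(t)|f_\infty)$ is bounded away from zero.

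\emph{Proof of (iii).} Let $X$ be the set of positive functions of mass $\rho$ in $H^s$. It is open in a complete affine space. The nonlinearity in~\eqref{FP} is a bounded quadratic map from $H^s$ to $H^{s-1}$, so the time-one map $\Psi:X\to X$ is $C^1$~\cite[Section~3.4]{H}. Openness and the rate then follow from (ii) and~\eqref{smooth}. For density we use the classical cone argument of invariant manifold theory.

We first note that $\d\Psi^m(f_0)$ has dense range, for all $m$ and $f_0$. Indeed, it is the solution operator of $\partial_th=\Delta h+B(t)h$, where $B(t):H^s\to H^{s-1}$ is bounded uniformly in $t$. After reversing time, the adjoint equation implies $\|\partial_t\psi-\Delta\psi\|_{H^{-s}}\le C\|\psi\|_{H^{1-s}}$. By backward uniqueness~\cite{BT}, a solution of this inequality which vanishes at the final time vanishes identically. So the adjoint of $\d\Psi^m(f_0)$ is injective.

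Let $f_\infty$ correspond to a saddle. The compact operator $\Theta=\d\Psi(f_\infty)=e^{\cL}$ has an eigenvalue larger than $1$. We split $h=h_u+h_c$ according to the parts of its spectrum in $(1,\infty)$ and in $[0,1]$. There are $\eta>0$ and an equivalent norm $|h|=\max(|h_u|,|h_c|)$ such that
\[
|\Theta h_u|\ge(1+3\eta)|h_u|,\qquad|\Theta h_c|\le(1+\eta)|h_c| .
\]
Let $\mathcal B\subset X$ be a closed ball around $f_\infty$ on which $|\d\Psi-\Theta|\le\eta$. If the difference $h$ of two points of $\mathcal B$ satisfies $|h_u|>|h_c|$, then so does the difference of their images, and $|h_u|$ is multiplied by at least $1+2\eta$. So two points whose forward orbits stay in $\mathcal B$ differ by an element of the closed cone $\{|h_u|\le|h_c|\}$.

It follows that the closed set
\[
X_{\mathcal B,m}=\{f_0\in X:\Psi^k(f_0)\in\mathcal B\text{ for all }k\ge m\}
\]
has empty interior. Indeed, at an interior point the range of $\d\Psi^m$ would lie in that cone, which is not dense.

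The steady states corresponding to saddles are covered by the interiors of countably many such balls. By (i) and Theorem~\ref{thm-class}, an initial condition whose solution does not converge to a stable family belongs to one of the corresponding sets $X_{\mathcal B,m}$. We conclude by Baire's theorem.
\end{proof}

We end with two comments. For the BGK version of the model, $\cJ[f]$ follows the gradient flow of $V$~\cite{DDFM}. So Theorem~\ref{thm-class} also gives the stable states of that model in every dimension.

Some questions about the unstable states remain open. We have not counted the saddles with two singular values, nor proved that they are nondegenerate for $n\ge4$. For this reason, when $n\ge4$ we obtain an exponential rate only for the solutions which converge to a stable family. We also make no claim of density at the three thresholds, where a degenerate steady state might attract an open set of initial conditions.

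\end{document}
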